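\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Iteration Complexity of T\^atonnement\\ for Fisher Markets with Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds t\^atonnement needs to reach an $\eps$-approximate competitive equilibrium (CE) of a Fisher market with chores. Chaudhury, Kroer, Mehta and Nan proved asymptotic convergence for continuous, convex, $1$-homogeneous (CCH) disutilities. They obtained a rate, $O(1/\eps^2)$, only for CES disutilities with $1<\rho<\infty$, and its constant is exponential in $\rho$.

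We show that multiplicative t\^atonnement needs $O(1/\eps^2)$ rounds for \emph{linear} disutilities and $O(1/\eps)$ rounds for \emph{CES} disutilities. The constants are polynomial in the size of the market and the elasticity parameters, and logarithmic in the disutility coefficients. The proof rests on the observation that the current price of a chore is a discounted average of the future earnings from it.

For \emph{general CCH} disutilities we show that the worst-case exponent is exactly four. Relative t\^atonnement needs $O(1/\eps^4)$ rounds, even without strict monotonicity. Conversely, for every step-size schedule, both dynamics need $\tilde\Omega(1/\eps^4)$ rounds in some market with $O(\log^2(1/\eps))$ agents and chores, in which all agents but one are linear.
\end{abstract}

\section{Introduction}

In a Fisher market with chores, each agent must earn a given amount by performing unpleasant divisible tasks. Prices form a \emph{competitive equilibrium} (CE) if every chore is completed when the agents earn their money as painlessly as possible~\cite{BMSY17}. \emph{T\^atonnement} searches for such prices by raising the payment for under-demanded chores and lowering it for over-demanded ones.

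Chaudhury, Kroer, Mehta and Nan~\cite{CKMN25} showed that the additive version of this process can diverge. They repaired it by subtracting the average excess demand, which gives \emph{relative t\^atonnement}. In a sequel~\cite{CKMN26} they studied \emph{multiplicative t\^atonnement}, where each price reacts only to its own excess demand. Both papers prove asymptotic convergence for strictly increasing CCH disutilities, and an $O(1/\eps^2)$ rate for CES disutilities with $\rho\in(1,\infty)$. Their rates use smoothness of a potential function, and so say nothing about linear disutilities. This leaves the following question.

\begin{center}
\emph{Does t\^atonnement reach an $\eps$-CE in $O(1/\eps^2)$ rounds in every CCH market?}
\end{center}

The answer is yes for linear markets and no in general. We use the notion of $\eps$-CE in which earnings, optimality and market clearing each hold up to a factor $1\pm\eps$ (Definition~\ref{def:ce}). Below, $m$ is the number of chores, $\beta$ is the smallest share of the total budget, and $\kappa$ bounds the ratio of two disutility coefficients of one agent.

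\paragraph{Linear and CES disutilities.}
Our first result makes t\^atonnement a fully polynomial approximation scheme for linear markets with polynomially balanced budgets.

\begin{theorem*}[Informal; Theorems~\ref{thm:lin} and~\ref{thm:ces}]
Multiplicative t\^atonnement reaches an $\eps$-CE with exact market clearing in $O(m\log(m\kappa)/(\beta\eps)^2)$ rounds for linear disutilities. For CES disutilities it does so in $\mathrm{poly}(m,\frac1\beta,\rho,\frac1{\rho-1},\log\kappa)/\eps$ rounds.
\end{theorem*}

The CES rates of~\cite{CKMN25,CKMN26} concern a stronger notion, in which bundles are exactly optimal. For that notion we keep their exponent $2$, but replace a constant exponential in $\rho$ and polynomial in $\kappa$ by one polynomial in $\rho$ and $\log\kappa$. The stronger notion is unsuitable for linear markets, where an agent who faces no tie performs a single chore.

\paragraph{General CCH disutilities.}
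Outside these classes, the natural extension of the $1/\eps^2$ rate is false, and we find the correct exponent.

\begin{theorem*}[Informal; Theorems~\ref{thm:rel} and~\ref{thm:lower}]
In every CCH market, relative t\^atonnement reaches an $\eps$-CE in $O(1/\eps^4)$ rounds, with a constant polynomial in a condition number $\Gamma$. For every step-size schedule, relative and multiplicative t\^atonnement each need $\tilde\Omega(1/\eps^4)$ rounds in some market whose size and condition number are $O(\log^2(1/\eps))$.
\end{theorem*}

For multiplicative t\^atonnement we prove a matching upper bound when clearing errors are weighted by prices (Theorem~\ref{thm:mulgen}). The lower bound holds for that notion too.

\paragraph{What remains open.}
We do not know whether the exponents $2$ for linear and $1$ for CES markets are optimal. For \emph{relative} t\^atonnement in linear markets we only have the exponent $4$. The lower bound does not cover step sizes chosen after seeing the current excess demand.

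\subsection{Technical Highlights}

\paragraph{Prices as discounted future earnings.}
If $e^t$ lists the money earned from each chore in round $t$, the multiplicative update can be written as $p^t=(p^{t+1}+\eta_te^t)/(1+\eta_t)$. Hence the discounted average of the agents' \emph{future} earnings clears the market exactly at the \emph{current} prices and meets every budget. Only its optimality is in doubt. We show that its loss of optimality is the rate at which a Shmyrev-type potential decreases. The loss enters to the first power, whereas the usual analysis controls the square of a gradient. No smoothness is needed.

\paragraph{Keeping the dynamics busy.}
The lower bound keeps some prices circling at speed about $\eps$, so that they always lag behind equilibrium. This uses up potential at rate $\eps^2$ per unit of step size. Steps below $\eps^2$ draw on a bounded supply of potential, which we spread along a long fractal curve. Larger steps pay for themselves through their own discretization error. A revealed-preference construction then turns the trajectory into a market.

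\subsection{Related Work}

\textbf{Computing CE with chores.}
Approximation schemes based on convex subproblems or smoothing appear in~\cite{BCM22,CKMN24,CJS24}. Computing an exact CE is CLS-complete for linear disutilities~\cite{LMTYZ26,KMN26}, so a bound polynomial in $\log(1/\eps)$ is not expected. The potential $f$ below is from~\cite{CKMN24,CKMN25}. Our potential $\Phi$ is an analogue of Shmyrev's objective for goods~\cite{Shm09}.

\textbf{Weakly convex optimization.}
Theorem~\ref{thm:rel} applies the Moreau-envelope argument of Davis and Drusvyatskiy~\cite{DD19}. Li and Pan~\cite{LP26} proved an $\Omega(\eps^{-4})$ lower bound for all first-order methods on weakly convex functions, in dimension polynomial in $1/\eps$. Such instances cannot exclude a bound of the form $\mathrm{poly}(m)/\eps^2$, and they concern near-stationarity, which is more demanding than being an $\eps$-CE. Our lower bound is specific to t\^atonnement but has polylogarithmic dimension. Its fractal curve is inspired by Whitney~\cite{Whi35} and Assouad~\cite{Ass83}. The passage to a market follows Afriat~\cite{Afr67} and Varian~\cite{Var83}. Agents tied to one chore are also used as a source of curvature in~\cite{LMTYZ26}.

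\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\odot$ for the coordinatewise product, and $\KL(b\|b')=\sum b\log(b/b')$.

\subsection{Fisher Markets with Chores}

There are $n$ agents and $m\ge2$ chores of unit supply. Agent $i$ must earn $B_i>0$. We normalize $\sum_iB_i=1$ and put $\beta=\min_iB_i$. Her disutility $d_i:\RR^m_+\to\RR_+$ is CCH, nondecreasing, and positive on nonzero bundles. Prices lie in the probability simplex $\Delta$. Define
\[
h_i(p)=\max\{\ip pw: w\ge0,\ d_i(w)\le1\},\qquad f(p)=\sum_iB_i\log h_i(p).
\]
Then $\ip qx\le h_i(q)d_i(x)$ for all $q,x\ge0$. By homogeneity, the least disutility at which agent $i$ can earn $B_i$ is $B_i/h_i(p)$, and her set of demanded bundles is $(B_i/h_i(p))\,\partial h_i(p)$. Given demanded bundles $x_i$, let $X=\sum_ix_i$ and $z=X-\one$. Walras' law says $\ip pz=0$. In particular, $\|X\|_\infty\ge1$ and $\|z\|_\infty\le\|X\|_\infty$.

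Let $R_i=\max\{\|w\|:w\ge0,\ d_i(w)\le1\}$. The \emph{condition number} is $\Gamma=\max_iR_i\,d_i(\one)\ge\sqrt m$; any upper bound may be used in its place. The function $h_i$ is $R_i$-Lipschitz, and $1/d_i(\one)\le h_i\le R_i$ on $\Delta$. So $\|x_i\|\le\Gamma B_i$, $\|X\|\le\Gamma$, and $f$ varies by at most $\log\Gamma$ on $\Delta$.

A \emph{CES} disutility is $d_i(x)=\|(d_{ij}x_j)_j\|_\rho$, and $\rho=1$ is the \emph{linear} case. We scale so that $1\le d_{ij}\le\kappa$, and put $\sigma=\rho/(\rho-1)$ and $\Lambda=1+\log(m\kappa)$. Then $\Gamma\le m\kappa$, and $h_i(p)=\|(p_j/d_{ij})_j\|_\sigma\in[1/(m\kappa),1]$ on $\Delta$. Write
\[
r_{ij}=\frac{p_j}{d_{ij}h_i(p)}\le1 .
\]
A linear agent takes only chores with $r_{ij}=1$. For $1<\rho<\infty$, agent $i$ earns $B_ir_{ij}^\sigma$ from chore $j$, so
\begin{equation}\label{eq:cesdemand}
X_j=p_j^{\sigma-1}\sum_iB_i\,(d_{ij}h_i(p))^{-\sigma}.
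\end{equation}

\begin{definition}[cf.~\cite{BCM22}]\label{def:ce}
Let $\eps\in(0,1]$. A pair $(p,x)\in\Delta\times\RR_+^{n\times m}$ is an \emph{$\eps$-CE} if for all $i,j$
\[
\text{(a) }|\ip p{x_i}-B_i|\le\eps B_i,\qquad
\text{(b) }d_i(x_i)\le(1+\eps)\frac{B_i}{h_i(p)},\qquad
\text{(c) }\Big|\sum_ix_{ij}-1\Big|\le\eps .
\]
It is a \emph{strong} $\eps$-CE if, moreover, every $x_i$ is demanded at $p$. It is a \emph{weighted} $\eps$-CE if (c) is relaxed to $\sum_jp_j|\sum_ix_{ij}-1|\le\eps$. We say that $p$ \emph{supports} such an equilibrium if a suitable $x$ exists.
\end{definition}

\subsection{T\^atonnement}

Let $x^t$, $X^t$ and $z^t$ be the demand, aggregate demand and excess demand at $p^t$, with arbitrary tie-breaking. For step sizes $\eta_t>0$, the two dynamics are
\begin{align}
p^{t+1}&=\Pi_\Delta(p^t-\eta_tz^t),\tag{Relative}\label{eq:rel}\\
p^{t+1}&=p^t\odot(\one-\eta_tz^t).\tag{Multiplicative}\label{eq:mul}
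\end{align}
Here $\Pi_\Delta$ is the Euclidean projection. The first rule equals the update $p^t-\eta_t(z^t-\frac1m\ip\one{z^t}\one)$ of~\cite{CKMN25} whenever that vector is nonnegative, which it always is under their hypotheses. We call $\tau_t=\sum_{s<t}\eta_s$ the \emph{elapsed time}. The \emph{duration} of a set of rounds is the sum of their step sizes.

\section{Multiplicative T\^atonnement}

In this section $p^0=\one/m$, and $\eta_t\|X^t\|_\infty\le\theta$ for a parameter $\theta\le1/4$. Then $\eta_t\le\theta$ and $|\eta_tz_j^t|\le\theta$, so the prices are positive and stay in $\Delta$. With $\chi_t^2=\sum_jp^t_j(z^t_j)^2$, the bound $\sum_jp_j^t|z_j^t|\le2$ gives
\begin{equation}\label{eq:noise}
\KL(p^{t+1}\|p^t)\le\eta_t^2\chi_t^2\le2\theta\eta_t .
\end{equation}
Two step rules meet the requirement. The \emph{constant} step $\theta/\Gamma$ is fully distributed. The \emph{normalized} step $\theta/\|X^t\|_\infty$ shares one number per round.

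\subsection{Prices as Discounted Future Earnings}

A \emph{plan} is a matrix $b\in\RR_+^{n\times m}$ with row sums $B_i$. Let $\pi(b)$ be its vector of column sums. The \emph{loss} of $b$ at positive prices $p$ is
\[
L(b,p)=\min\{\KL(b\|p\odot x):x\ge0,\ d_i(x_i)\le B_i/h_i(p)\text{ for all }i\},
\]
where $(p\odot x)_{ij}=p_jx_{ij}$. The matrix $p\odot x$ has total mass at most $1$, so $L\ge0$. The plan $b^t=p^t\odot x^t$ of round $t$ has $L(b^t,p^t)=0$.

Fix a horizon $T$. Put $\bar b^T_{ij}=B_ip^T_j$, and define backwards
\[
\bar b^t=\frac{\bar b^{t+1}+\eta_tb^t}{1+\eta_t},\qquad L_t=L(\bar b^t,p^t).
\]

\begin{lemma}\label{lem:key}
In every CCH market, $\bar b^t$ is a plan with $\pi(\bar b^t)=p^t$, and
\[
\sum_{t<T}\eta_tL_t\le4\log\Gamma+\sum_{t<T}\KL(p^{t+1}\|p^t).
\]
\end{lemma}

\begin{proof}
The update says $p^{t+1}-p^t=\eta_t(p^t-\pi(b^t))$. This gives the first claim by backward induction.

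Rescaling $d_i$ changes neither $L$ nor $\Gamma$, so assume $d_i(\one)=1$. Define
\[
C(b)=\min\Big\{\sum_{i,j}b_{ij}\log\frac{b_{ij}}{B_iw_{ij}}:w\ge0,\ d_i(w_i)\le1\text{ for all }i\Big\}.
\]
This is a partial minimum of a jointly convex function, so $C$ is convex. Substituting $x_i=B_iw_i/h_i(p)$ gives
\begin{equation}\label{eq:LC}
L(b,p)=C(b)+f(p)-\ip{\pi(b)}{\log p}.
\end{equation}
Let $\Phi_t=\ip{p^t}{\log p^t}-C(\bar b^t)$. We have
\begin{align*}
\ip{p^{t+1}}{\log p^{t+1}}-\ip{p^t}{\log p^t}&=\eta_t\ip{p^t-\pi(b^t)}{\log p^t}+\KL(p^{t+1}\|p^t),\\
C(\bar b^t)-C(\bar b^{t+1})&\le\eta_t\big(C(b^t)-C(\bar b^t)\big),
\end{align*}
the second line by convexity. By \eqref{eq:LC}, $C(b^t)=\ip{\pi(b^t)}{\log p^t}-f(p^t)$. Adding the two lines and using \eqref{eq:LC} again,
\[
\Phi_{t+1}-\Phi_t\le-\eta_tL_t+\KL(p^{t+1}\|p^t).
\]
Taking $w_i=\one$ shows $C\le0$. The log-sum inequality and $\|w_i\|_1\le\sqrt m\,\Gamma$ show $C\ge-\log(\sqrt m\,\Gamma)$. Hence $\Phi_0-\Phi_T\le\log m+\log(\sqrt m\,\Gamma)\le4\log\Gamma$. Now sum over $t$.
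\end{proof}

\begin{theorem}\label{thm:mulgen}
In every CCH market, \eqref{eq:mul} t\^atonnement with the constant step and $\theta=(\beta\eps)^2/8$ has an iterate supporting a weighted $\eps$-CE among its first $\lceil128\,\Gamma\log\Gamma/(\beta\eps)^4\rceil$.
\end{theorem}

\begin{proof}
Here $\tau_T\ge16\log\Gamma/(\beta\eps)^2$. By Lemma~\ref{lem:key} and \eqref{eq:noise}, some $t<T$ has $L_t\le(\beta\eps)^2/2$. Let $x$ attain $L_t$; it satisfies (b). Complete $p^t\odot x$ to a probability vector with one extra entry. Pinsker's inequality gives $\sum_{i,j}|\bar b^t_{ij}-p^t_jx_{ij}|\le\beta\eps$. The row sums give (a), and the column sums give weighted clearing.
\end{proof}

Pinsker's inequality costs a square root. For linear and CES agents we avoid it by working with the plan itself.

\begin{lemma}\label{lem:ces}
Consider a CES market with $1\le\rho<\infty$.
\begin{enumerate}
\item If $\rho=1$, then $L(b,p)\ge\sum_{i,j}b_{ij}\log(1/r_{ij})$. If $\rho>1$, then $L(b,p)\ge\frac1\sigma\KL(b\|b^*)$, where $b^*_{ij}=B_ir_{ij}^\sigma$.
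\item Normalized steps satisfy $\tau_T\ge\theta T/m-\rho\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ be feasible for $L(b,p)$. Put $s_{ij}=b_{ij}/B_i$ and $w_{ij}=h_i(p)d_{ij}x_{ij}/B_i$, so that $\sum_jw_{ij}^\rho\le1$ and $p_jx_{ij}=B_ir_{ij}w_{ij}$. With $1/\sigma=1-1/\rho$,
\[
\KL(b\|p\odot x)=\sum_{i,j}b_{ij}\log\frac{s_{ij}^{1/\sigma}}{r_{ij}}+\frac1\rho\sum_iB_i\sum_js_{ij}\log\frac{s_{ij}}{w_{ij}^\rho}.
\]
The last term is nonnegative, and the first is the claimed bound.

(2) A price falls only when $X_j>1$, and then by a factor of at most $2$. The inequality $X_j>1$ forces $p_j\ge(m\kappa)^{-\rho}$. This follows from \eqref{eq:cesdemand} if $\rho>1$, and from $p_j=d_{ij}h_i(p)$ for some $i$ if $\rho=1$. So $p_j^T\ge\frac12(m\kappa)^{-\rho}$. Since $\log(p^T_j/p^0_j)\le\sum_t\eta_t(1-X^t_j)$, we get $\sum_t\eta_tX_j^t\le\tau_T+\rho\Lambda$. Summing over $j$ gives $\theta T\le m(\tau_T+\rho\Lambda)$.
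\end{proof}

\subsection{Linear Disutilities}

\begin{theorem}\label{thm:lin}
In a linear market, run \eqref{eq:mul} t\^atonnement with normalized steps and $\theta=\beta\eps/12$. Within $O(m\Lambda/(\beta\eps)^2)$ rounds, some iterate supports an $\eps$-CE that clears the market exactly. With the constant step $\theta/(m\kappa)$, the bound is multiplied by $\kappa$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ces}, the stated number of rounds gives $\tau_T\ge30\Lambda/(\beta\eps)$. By Lemma~\ref{lem:key} and \eqref{eq:noise}, the rounds with $L_t>\beta\eps/3$ have duration at most $12\Lambda/(\beta\eps)+\tau_T/2$. The rounds with $\tau_t\le2\log m$ have duration at most $2\Lambda$. So we can fix $t<T$ with $L_t\le\beta\eps/3$ and $\tau_t>2\log m$.

We claim that $\max_ir_{ij}\ge1/2$ at $p^t$ for every chore $j$. The chore was demanded in some earlier round, since otherwise $p_j^t\ge e^{\tau_t/2}/m>1$. In the last such round, $r_{ij}=1$ for some $i$. No price grows by more than a factor $1+\eta_s$ in round $s$, and hence neither does $h_i$. So after that round $r_{ij}\ge(1-\theta)/(1+\theta)\ge1/2$. In the later rounds $s<t$, the price $p_j$ grows by exactly $1+\eta_s$, so $r_{ij}$ does not decrease. This proves the claim.

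Now move each entry $\bar b^t_{ij}$ with $r_{ij}<1/2$ to an agent $i'$ with $r_{i'j}\ge1/2$. Call the resulting matrix $b$, and let $x_{ij}=b_{ij}/p^t_j$. The column sums are unchanged, so $x$ clears the market. By Lemma~\ref{lem:ces}, the mass moved is at most $L_t/\log2$, which gives (a).

For $r\in[\frac12,1]$ we have $1/r-1\le\log_2(1/r)\le1$. So every unit of mass contributes to $\sum b_{ij}(1/r_{ij}-1)$ at most what it contributed to $\sum\bar b^t_{ij}\log_2(1/r_{ij})\le L_t/\log2$. Therefore
\[
h_i(p^t)\,d_i(x_i)=\sum_j\frac{b_{ij}}{r_{ij}}\le B_i+\frac{2L_t}{\log2}\le(1+\eps)B_i.\qedhere
\]
\end{proof}

The backward recursion, the reassignment and the test of Definition~\ref{def:ce} take $O(nm)$ arithmetic operations per round. So the allocation is found at the same cost as the run itself.

\subsection{CES Disutilities}

\begin{theorem}\label{thm:ces}
In a CES market with $1<\rho<\infty$, run \eqref{eq:mul} t\^atonnement with normalized steps and $\theta=1/(4\sigma)$.
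\begin{enumerate}
\item Within $O(m\sigma\rho^2\Lambda/(\beta\eps)^2)$ rounds, some iterate supports a strong $\eps$-CE.
\item Within $O\big(m\sigma\Lambda(\frac{\rho\sigma}{\beta\eps}+\frac{\rho^4}{\beta^2})\big)$ rounds, some iterate supports an $\eps$-CE that clears the market exactly.
\end{enumerate}
With the constant step $\theta/(m\kappa)$, both bounds are multiplied by $\kappa$.
\end{theorem}

The potential $f$ controls only the price-weighted excess demand $\chi_t$, and prices can be exponentially small in $\rho$. The next lemma handles cheap chores without dividing by their prices. Its first assertion sharpens the descent estimate of~\cite{CKMN26}.

\begin{lemma}\label{lem:cheap}
In the setting of Theorem~\ref{thm:ces}, $\sum_t\eta_t\chi_t^2\le2\Lambda$. For every $a\in(0,1]$, the rounds with $\|\log X^t\|_\infty\ge2a$ have duration at most $168\rho^2\Lambda/(a\beta)^2$.
\end{lemma}

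\begin{proof}
Drop the index $t$, and put $s_{ij}=r_{ij}^\sigma$. In one round, $\log h_i$ changes by
\[
\delta_i=\frac1\sigma\log\sum_js_{ij}(1-\eta z_j)^\sigma\le-\eta\sum_js_{ij}z_j+\sigma\eta^2\sum_js_{ij}z_j^2 ,
\]
where we used $e^u\le1+u+u^2$ for $u\le1$. We have $\sum_iB_is_{ij}=p_jX_j$, $\sum_jp_jX_jz_j=\chi^2$ and $\sigma\eta X_j\le1/4$. So $f$ decreases by at least $\frac34\eta\chi^2$, which proves the first assertion.

Jensen's inequality gives $\delta_i\ge\sum_js_{ij}\log(1-\eta z_j)$. Together with the upper bound, this yields
\[
|\delta_i|\le2\eta\sum_js_{ij}|z_j|\le\frac{2\eta}\beta\sum_jp_jX_j|z_j|\le\frac{2\eta}{\beta}(\chi+\chi^2).
\]
Let $\xi_j=\log X_j$. By \eqref{eq:cesdemand}, $\xi_j$ changes by $(\sigma-1)\log(1-\eta z_j)$ plus a term of size at most $\sigma\max_i|\delta_i|$. The first term has the sign opposite to $\xi_j$. Its size is at most
\[
2\sigma\eta|z_j|\le\frac{|z_j|}{\max(1,X_j)}=1-e^{-|\xi_j|}\le|\xi_j|,
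\]
and at least $(\sigma-1)\eta|z_j|/2\ge k\eta\min(|\xi_j|,1)$, where $k=(\sigma-1)/4=\sigma/(4\rho)$.

Put $W_t=\max(a,\|\xi^t\|_\infty)$. Since $k\eta\le1$, the map $v\mapsto v-k\eta\min(v,1)$ is nondecreasing. With the AM--GM inequality we obtain
\[
\|\xi^{t+1}\|_\infty\le W_t-k\eta a+\frac{2\sigma\eta}{\beta}(\chi+\chi^2)\le W_t-\frac{k\eta a}2+\frac{10\rho\sigma}{a\beta^2}\eta\chi^2 .
\]
Thus $W_{t+1}-W_t$ is always at most the last term. If $W_t\ge2a$, it is at most the last term minus $k\eta a/2$. At uniform prices $(m\kappa)^{-\sigma}\le X_j\le m$, so $W_0\le\sigma\Lambda$. Summing over $t$, the duration in question is at most $\frac2{ka}\cdot\frac{21\rho\sigma\Lambda}{a\beta^2}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ces}]
Part 1 follows from Lemma~\ref{lem:cheap} with $a=\eps/4$ and Lemma~\ref{lem:ces}.

For part 2, Lemmas~\ref{lem:key} and~\ref{lem:cheap} and \eqref{eq:noise} give $\sum_t\eta_tL_t\le5\Lambda$. Apply Lemma~\ref{lem:cheap} with $a=1/(2\rho)$, and put $c=e^{1/\rho}$. Within the stated number of rounds there is a $t$ with $L_t\le\beta\eps/(6\rho\sigma)$ and $X_j^t\ge1/c$ for all $j$.

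Write $\bar b^t_{ij}=b^t_{ij}u_{ij}$ and $\varphi(u)=u\log u-u+1\ge0$. By Lemma~\ref{lem:ces},
\[
K:=\sum_{i,j}b^t_{ij}\varphi(u_{ij})=\KL(\bar b^t\|b^t)\le\sigma L_t .
\]
Truncate to $u'_{ij}=\min(u_{ij},c)$. Since $\varphi(u)\ge(u-c)/\rho$ for $u\ge c$, this removes mass at most $\rho K$. Because $c\sum_ib^t_{ij}\ge p^t_j$, we can refill each column: choose $v_{ij}\in[u'_{ij},c]$ with $\sum_ib^t_{ij}v_{ij}=p^t_j$. The allocation $x_{ij}=v_{ij}x^t_{ij}$ clears the market. The mass added equals the mass removed, so each agent's earnings are within $\rho K$ of $B_i$. This gives (a).

On $(0,c]$, the function $u^\rho$ has first derivative at most $e\rho$ and second derivative at most $e\rho^2\varphi''(u)$. Also $\varphi(u'_{ij})\le\varphi(u_{ij})$. Hence
\[
v_{ij}^\rho\le1+\rho(u'_{ij}-1)+e\rho^2\varphi(u_{ij})+e\rho(v_{ij}-u'_{ij}).
\]
Multiply by $b^t_{ij}$ and sum over $j$, noting that $\sum_jb^t_{ij}(u'_{ij}-1)\le0$. This gives
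\[
B_i\Big(\frac{h_i(p^t)d_i(x_i)}{B_i}\Big)^\rho=\sum_jb^t_{ij}v_{ij}^\rho\le B_i+2e\rho^2K .
\]
Taking $\rho$-th roots, $h_i(p^t)d_i(x_i)/B_i\le1+2e\rho K/\beta\le1+\eps$.
\end{proof}

\section{Relative T\^atonnement for General CCH Disutilities}

The next theorem needs neither strict monotonicity nor a lower bound on prices. In particular, it is uniform over CES markets with $\rho\in[1,\infty]$.

\begin{theorem}\label{thm:rel}
In every CCH market, for any $p^0\in\Delta$ and any step sizes, \eqref{eq:rel} t\^atonnement admits numbers $\eps_t\ge0$ such that $p^t$ supports an $\eps$-CE whenever $\eps\ge\eps_t$, and
\[
\sum_{t<T}\eta_t\eps_t^2\le16\log\Gamma+16\,\Gamma^4\sum_{t<T}\eta_t^2 .
\]
Thus, with $\eta_t=\eps^2/(32\Gamma^4)$, one of the first $\lceil1024\,\Gamma^4\log\Gamma/\eps^4\rceil$ iterates supports an $\eps$-CE.
\end{theorem}

\begin{proof}
Let $E(p)=\min_{q\in\Delta}\{f(q)+\Gamma^2\|q-p\|^2\}$. Fix $t$, write $p=p^t$, and let $q$ attain $E(p)$. Put $\delta=\|q-p\|$ and $\eps_t=4\Gamma^2\delta$.

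\emph{Descent.} Both $h_i(p)$ and $h_i(q)$ are at least $1/d_i(\one)$, and they differ by at most $R_i\delta$. Taylor's formula for the logarithm and convexity of $h_i$ give
\[
f(q)\ge f(p)+\ip{X^t}{q-p}-\tfrac12\Gamma^2\delta^2 .
\]
Since $f(q)+\Gamma^2\delta^2\le f(p)$, it follows that $\ip{X^t}{q-p}\le-\frac12\Gamma^2\delta^2$. The projection $\Pi_\Delta$ is nonexpansive and ignores multiples of $\one$. So
\[
E(p^{t+1})\le f(q)+\Gamma^2\|q-p+\eta_tX^t\|^2\le E(p)-\Gamma^4\eta_t\delta^2+\Gamma^4\eta_t^2 .
\]
The function $E$ varies by at most $\log\Gamma$ on $\Delta$. Summing over $t$ gives the stated inequality.

\emph{The allocation.} By concavity of the logarithm, $q$ also minimizes the convex function
\[
\sum_iB_i\frac{h_i(\cdot)}{h_i(q)}+\Gamma^2\|\cdot-p\|^2
\]
over $\Delta$. Hence there are bundles $x_i$ demanded at $q$, with sum $X$, such that $w=X+2\Gamma^2(q-p)$ satisfies $w_j\ge\ip wq$ for all $j$, with equality if $q_j>0$. We have $|\ip wq-1|\le2\Gamma^2\delta$. So $X_j\ge1-\eps_t$ for all $j$, and $X_j\le1+\eps_t$ if $q_j>0$.

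If $q_j=0$ and $X_j>1$, scale column $j$ down to total $1$. This keeps the earnings at $q$ and increases no disutility or norm. Now (c) holds. Condition (a) follows from $|\ip{p-q}{x_i}|\le\Gamma\delta B_i$. Condition (b) follows from $d_i(x_i)\le B_i/h_i(q)$ and $h_i(p)\le(1+\Gamma\delta)h_i(q)$.
\end{proof}

\section{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all small $\eps$. Fix either dynamics and any step sizes $\eta_t\in(0,1]$. Then there is a CCH market with these properties.
\begin{enumerate}
\item The parameters $n$, $m$, $1/\beta$ and $\Gamma$ are $O(\log^2(1/\eps))$. All disutilities are strictly increasing, and all but one are linear.
\item Starting from uniform prices, demand is unique at each of the first $c\,\eps^{-4}/\log^{16}(1/\eps)$ iterates, and none of them supports even a weighted $\eps$-CE.
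\end{enumerate}
\end{theorem}

The values of $n,m,\beta$ and the bound on $\Gamma$ will depend only on $\eps$, so the schedule may be tuned to all of them. Thus no schedule achieves $\mathrm{poly}(n,m,1/\beta,\Gamma)\cdot\eps^{-\nu}$ rounds with $\nu<4$.

\subsection{A Slow Trajectory}

Let $N\ge2$ be an integer, and put $\gamma=2^{-N}$, $\alpha=\gamma/16$ and $T=\gamma^{-4}/2$. Let $\mu$ be one of the functions $\mu(y)=1$ and $\mu(y)=1-y^2$, applied coordinatewise. Note that $\frac{15}{16}\le\mu\le1$ on $[-\frac14,\frac14]$.

\begin{lemma}\label{lem:traj}
There are $M=\Theta(N^2)$ and $A\subseteq[M]$, depending only on $N$, with the following property. For all $\eta_0,\dots,\eta_{T-1}\in(0,1]$ there are points $y^t,\hat y^t\in[-\frac14,\frac14]^M$, vectors $g^t\in[-1,1]^M$ and numbers $F_t$ such that
\[
y^0=0,\qquad y^{t+1}=y^t-\eta_t\,\mu(y^t)\odot g^t,\qquad\hat y^t_A=y^t_A,
\]
and the functions $\ell_t(y)=F_t+\ip{g^t}{y-y^t}-256\|y_A-y^t_A\|^2$ satisfy, for all $s,t<T$,
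\[
\ell_t(y^s)<F_s\quad(s\ne t),\qquad\qquad\ell_t(\hat y^s)\le F_s-\alpha/64 .
\]
\end{lemma}

\begin{proof}
Write $e(\phi)=(\cos\phi,\sin\phi)$. Call round $t$ \emph{slow} if $\eta_t\le\gamma^2$. Otherwise it has a \emph{class} $k\in\{0,\dots,2N-1\}$, defined by $2^{-k-1}<\eta_t\le2^{-k}$. We use one block of coordinates for the slow rounds and one for each class. The vector $g^t$ is supported on the block of round $t$, so only that block moves. Let $\tau^*_t$ and $\tau^k_t$ be the durations of the slow rounds and of the class-$k$ rounds before $t$.

\medskip\noindent\emph{Step 1: the slow block.}
It consists of planar vectors $a_\omega$, for $\omega\in\{1,\frac12,\frac14,\dots,\gamma^2\}$, and a planar vector $b_*$. Let $V(\tau)$ have components $\alpha\sqrt\omega\,e(\omega\tau)$ and $\alpha e(\gamma\tau)$, respectively. Then $\|V\|,\|V'\|\le\sqrt3\,\alpha$. In a slow round set $g^t=-V(\tau_t^*)$.

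Every coordinate $\xi$ of this block stays in $[-\frac3{16},\frac3{16}]$. To see this by induction, let $\psi(\xi)=\int_0^\xi du/\mu(u)$, so that $|\xi|\le|\psi(\xi)|$, and $|\psi''|\le2$ on $[-\frac12,\frac12]$. In a slow round, $\psi(\xi)$ changes by the integral of the corresponding coordinate of $V$ over $[\tau^*_t,\tau^*_{t+1}]$. The error is at most $(\alpha^2+\alpha/2)\eta_t^2\le\alpha\gamma^4$. The integral from time $0$ is at most $2\alpha/\gamma=1/8$ in absolute value, and the errors total at most $\alpha/2$.

Put $F_0=0$. Let $F_{t+1}=F_t+\ip{g^t}{y^{t+1}-y^t}$ in slow rounds, and $F_{t+1}=F_t$ otherwise. So $F_t$ is nonincreasing, and it drops by at most $3\alpha^2\eta_t$ in a slow round.

\medskip\noindent\emph{Step 2: the block of class $k$.}
Let $J=\lceil8\log(T+1)\rceil$. Choose words $c_0,\dots,c_T\in\{0,1\}^J$ such that, for all $j<T$ and $j'\ne j$, some coordinate of $c_j$ differs from both $c_{j+1}$ and $c_{j'}$. Uniformly random words fail with probability at most $(T+1)^2(3/4)^J<1$. By flipping coordinates we may assume $c_0=0$.

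The block consists of $v_k\in\RR^J$ and planar vectors $a_k,b_k$. Here we prescribe the positions. If $j$ rounds of class $k$ precede round $t$, then
\[
v_k^t=2^{-k-2}c_j,\qquad a_k^t=b^t_k=\tfrac1{16}\big(\sin\gamma\tau^k_t,\ 1-\cos\gamma\tau_t^k\big).
\]
In a round of class $k$, the update equation determines $g^t$. Its $v_k$-coordinates are at most $\frac12\cdot\frac{16}{15}$ in absolute value. Its $a_k$-part and its $b_k$-part equal a common vector $\tilde g^t$, and
\begin{equation}\label{eq:chord}
\|\tilde g^t+\alpha e(\gamma\tau^k_t)\|\le\alpha\big(\tfrac\gamma2+\tfrac1{15}\big)\le\tfrac\alpha4 .
\end{equation}

Let $A$ consist of the coordinates of all the $a_\omega$ and $a_k$. Obtain $\hat y^s$ from $y^s$ by adding $\frac1{16}e(\gamma\tau^*_s)$ to $b_*$ and $\frac1{16}e(\gamma\tau_s^k)$ to each $b_k$. All these points lie in $[-\frac14,\frac14]^M$, and $M=\Theta(N^2)$.

\medskip\noindent\emph{Step 3: the slow block keeps its distance.}
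Fix $s$ and $t$. Put $u=|\tau_s^*-\tau_t^*|\le\gamma^{-2}/2$ and $D=\alpha^2\min(u,u^2)$. Take the largest frequency $\omega$ with $\omega u\le1/2$. Either $\omega=1$ or $\omega u>1/4$, so $\omega u^2\ge\min(u,u^2)/4$. In a slow round $r$ between $s$ and $t$, the vector $a_\omega$ advances in the direction $e(\omega\tau_t^*)$ by at least
\[
\eta_r\alpha\sqrt\omega\,\big(\cos\tfrac12-\tfrac1{16}\big)\ge\tfrac34\eta_r\alpha\sqrt\omega .
\]
Hence
\begin{equation}\label{eq:far}
256\|a_\omega^s-a_\omega^t\|^2\ge144\,\alpha^2\omega u^2\ge32D .
\end{equation}

\noindent\emph{Step 4: round $t$ is slow.}
Summing over the slow rounds $r$ between $s$ and $t$,
\[
F_t+\ip{g^t}{y^s-y^t}-F_s=\pm\sum_r\ip{g^t-g^r}{y^{r+1}-y^r}\le3\alpha^2u\min(2,u)\le6D .
\]
By \eqref{eq:far}, $\ell_t(y^s)\le F_s-2D$. If $s>t$, then $u\ge\eta_t$ and so $D>0$. Moreover,
\[
\ell_t(\hat y^s)=\ell_t(y^s)-\tfrac\alpha{16}\cos(\gamma u).
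\]
If $\gamma u\le1$, the cosine is at least $1/2$. If $\gamma u>1$, then $D\ge\alpha^2/\gamma=\alpha/16$. In both cases $\ell_t(\hat y^s)\le F_s-\alpha/32$.

\medskip\noindent\emph{Step 5: round $t$ has class $k$.}
Let $\delta=\|a_k^s-a_k^t\|$. We claim that
\begin{equation}\label{eq:fast}
\ell_t(y^s)\le F_s-128\delta^2,\quad\text{with strict inequality if }s>t.
\end{equation}
Suppose that $s$ and $t$ are preceded by equally many rounds of class $k$. Then $s\le t$ and block $k$ is the same in $y^s$ and $y^t$, so $\ell_t(y^s)\le F_t\le F_s$ and $\delta=0$.

Otherwise, consider the contributions to $\ip{g^t}{y^s-y^t}$. A coordinate of $v_k$ takes only two values, so it contributes at most $0$. By the choice of the words, one of them contributes at most
\[
-2^{-2k-4}/\eta_t\le-\eta_t/16<-16\alpha^2 .
\]
By \eqref{eq:chord}, $a_k$ and $b_k$ together contribute at most $\frac52\alpha\delta\le128\delta^2+\alpha^2$. Finally, $F_t-F_s\le3\alpha^2u\le3\alpha^2+3D$, and $3D$ is absorbed by \eqref{eq:far}. Altogether $\ell_t(y^s)\le F_s-128\delta^2-12\alpha^2$, which proves \eqref{eq:fast}.

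Since $\|e(\gamma\tau^k_s)-e(\gamma\tau^k_t)\|=16\delta$, inequalities \eqref{eq:chord} and \eqref{eq:fast} give
\[
\ell_t(\hat y^s)\le F_s-128\delta^2-\frac\alpha{16}\Big(\frac34-16\delta\Big)\le F_s-\frac{3\alpha}{64}+\frac{\alpha^2}{512}\le F_s-\frac\alpha{32}.
\]

\noindent\emph{Step 6: removing ties.}
So far $\ell_t(y^s)\le F_s$, strictly if $s>t$, and $\ell_t(\hat y^s)\le F_s-\alpha/32$. Replace each $F_t$ by $F_t-\zeta t$. For small enough $\zeta>0$, all the inequalities of the lemma hold.
\end{proof}

\subsection{From the Trajectory to a Market}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $m=2M$ chores, indexed by $(l,\pm)$ with $l\in[M]$, and put $\lambda=1/(1024m)$. A point $y\in[-\frac14,\frac14]^M$ encodes the prices $p(y)_{l,\pm}=(1\pm y_l)/m$. We apply Lemma~\ref{lem:traj}, write $p^t=p(y^t)$, and define target excess demands as follows.
\begin{itemize}
\item For \eqref{eq:rel} t\^atonnement, use $\mu=1$ and the steps $m\lambda\eta_t$. Set $z^t_{l,\pm}=\pm\lambda g^t_l-\frac{2\lambda}m\ip{g^t}{y^t}$.
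\item For \eqref{eq:mul} t\^atonnement, use $\mu=1-y^2$ and the steps $\lambda\eta_t$. Set $z^t_{l,\pm}=\pm\lambda g^t_l(1\mp y^t_l)$.
\end{itemize}
Direct substitution shows that in both cases the update with $z^t$ maps $p^t$ to $p^{t+1}$, and that
\begin{equation}\label{eq:z}
\|z^t\|_\infty\le2\lambda,\qquad\ip{z^t}{p^t}=0,\qquad\ip{z^t}{p(y)-p^t}=\tfrac{2\lambda}m\ip{g^t}{y-y^t}.
\end{equation}
We now construct agents whose excess demand at $p^t$ is $z^t$.

\medskip\noindent\emph{The linear agents.}
For each chore $(l,\pm)$ with $l\in A$, add an agent with budget $1/(2m)$. Her coefficient is $1$ on this chore and $2$ on all others. Any two encoded prices have ratio at most $5/3$. So she performs only her own chore, in amount at most $2/3$, and her $h_i$ equals its price. Let $U^t$ be the total demand of these agents at $p^t$, and let
\[
S(y)=\frac1{2m}\sum_{l\in A}\log(1-y_l^2).
\]
Since $(\log(1-y^2))''\le-2$,
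\begin{equation}\label{eq:S}
\ip{U^t}{p(y)-p^t}=\ip{\nabla S(y^t)}{y-y^t}\ge S(y)-S(y^t)+\tfrac1{2m}\|y_A-y_A^t\|^2 .
\end{equation}

\noindent\emph{The last agent.}
Agent $0$ has the remaining budget $B_0\ge1/2$. She should demand $Y^t=\one+z^t-U^t$, which is positive and satisfies $\ip{Y^t}{p^t}=B_0$. Define $H_t$ and $w^t$ by
\[
B_0\log H_t=\tfrac{2\lambda}mF_t-S(y^t),\qquad w^t=H_tY^t/B_0 .
\]
By $\log(1+u)\le u$, \eqref{eq:z}, \eqref{eq:S} and $\frac1{2m}\ge256\cdot\frac{2\lambda}m$,
\begin{equation}\label{eq:afriat}
B_0\log\ip{w^t}{p(y)}\le B_0\log H_t+\ip{Y^t}{p(y)-p^t}\le\tfrac{2\lambda}m\ell_t(y)-S(y).
\end{equation}
Let $H(q)=\max_{t<T}\ip{w^t}q$ and $Q=[\frac1{2m},\frac2m]^m$. Give agent $0$ the disutility
\[
d_0(x)=\max_{q\in Q}\frac{\ip qx}{H(q)} .
\]
It is CCH and strictly increasing. The function $H$ varies by a factor of at most $4$ on $Q$, so the market has $\Gamma\le16m$. Also $n\le m+1$ and $\beta=1/(2m)$.

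The definition of $d_0$ gives $h_0\le H$ on $Q$, and $d_0(w^t)\le1$ gives $h_0\ge H$. By \eqref{eq:afriat} and Lemma~\ref{lem:traj}, $\ip{w^t}{p^s}<H_s=\ip{w^s}{p^s}$ for $t\ne s$. As $p^s$ is interior to $Q$, we have $h_0=\ip{w^s}{\cdot}$ near $p^s$. So her unique demand at $p^s$ is $B_0w^s/H_s=Y^s$. The dynamics therefore visits $p^0,\dots,p^{T-1}$.

\medskip\noindent\emph{No iterate is an approximate equilibrium.}
Fix $s<T$. Put $q=p(\hat y^s)$ and $\delta=\lambda\alpha/(32m)=\gamma/(2^{19}m^2)$. Since $\hat y^s_A=y^s_A$, every linear agent has $h_i(q)=h_i(p^s)$, and $S(\hat y^s)=S(y^s)$. By \eqref{eq:afriat} and Lemma~\ref{lem:traj}, $B_0\log(h_0(q)/h_0(p^s))\le-\delta$. Hence
\[
\sum_iB_i\frac{h_i(q)}{h_i(p^s)}\le1-\frac\delta2 .
\]
Suppose that $(p^s,x)$ is a weighted $\eps$-CE. Using $q\le2p^s$, weighted clearing and (b),
\[
1-2\eps\le\sum_i\ip q{x_i}\le\sum_ih_i(q)d_i(x_i)\le(1+\eps)\Big(1-\frac\delta2\Big),
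\]
so $\eps\ge\delta/6$.

Now $\delta=\Theta(2^{-N}/N^4)$. Choose the largest $N$ with $\delta/6>\eps$. Then $N=\Theta(\log(1/\eps))$ and $\gamma=O(\eps N^4)$, so $T=\gamma^{-4}/2=\Omega(\eps^{-4}/\log^{16}(1/\eps))$.
\end{proof}

\begin{remark}
The vectors $y^t$ and $g^t$ depend only on $\eta_0,\dots,\eta_t$. So Theorem~\ref{thm:lower} also holds for every deterministic rule that picks $\eta_t\in(0,1]$ from the prices and excess demands of earlier rounds. One generates the trajectory against the rule and builds the market afterwards.
\end{remark}

\end{document}
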